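\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}

\begin{document}

\title[Normal crossings via interpolation of residues]
{Normal crossings in codimension one via interpolation of logarithmic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granger and Schulze proved that a complex hypersurface is normal crossing in codimension one if the residues of its logarithmic $1$-forms are weakly holomorphic.
We give an elementary proof of their theorem.
A single interpolation formula yields a logarithmic form with unbounded residue whenever the conclusion fails.
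The tools are Weierstrass preparation, coverings of a punctured disc, and Riemann's extension theorem.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a \emph{divisor} $D$, meaning a reduced hypersurface, in a complex manifold $S$ of dimension $n$, and write $Z$ for its singular locus.
Kyoji Saito~\cite{Sai80} defined logarithmic forms along $D$, and their residues, with no restriction on the singularities.
The residue of a logarithmic $1$-form is a holomorphic function on $D\setminus Z$.
For a normal crossing divisor it is \emph{weakly holomorphic}, which means that it stays bounded near each point of $Z$.
Already for a plane cusp it can be unbounded.
Saito~\cite[(2.13)]{Sai80} linked this difference to the geometry of $D$ and the topology of its complement.

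\begin{thm}[Saito]\label{saito}
Of the following properties of a divisor $D\subset S$, each implies the next:
\begin{enumerate}
\item[(A)] $S\setminus D$ has Abelian local fundamental group at every point of $D$;
\item[(B)] $D$ is normal crossing in codimension one, that is, away from an analytic subset of dimension at most $n-3$;
\item[(C)] all germs of logarithmic $1$-forms along $D$ have weakly holomorphic residue.
\end{enumerate}
\end{thm}

He raised the question whether the three properties are equivalent.
Its topological half was settled in \cite{LS84}.

\begin{thm}[L\^e--Saito]
Property \textup{(B)} implies property \textup{(A)}.
\end{thm}

Saito~\cite[(2.11)]{Sai80} had settled the other half for plane curves.
This does not give the general case, because $D$ need not be a product near a general point of $Z$.
The full answer is the main theorem of \cite{GS14}, and it is the result that we prove again here.

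\begin{thm}[Granger--Schulze]\label{main}
Property \textup{(C)} implies property \textup{(B)}, for every divisor $D$ in a complex manifold $S$.
\end{thm}

Granger and Schulze construct a dual residue map.
Where $D$ is free, which they show to be the case in codimension one, this turns (C) into the equality of the Jacobian ideal and the conductor.
Piene's formula~\cite{Pie79} for the ramification ideal of the normalization then makes the branches of $D$ smooth in codimension one, and a further theorem of Saito~\cite[(2.9)]{Sai80} makes them cross normally.
Faber's version of the proof \cite[Thm.~6]{Fab15} also rests on freeness, duality and Piene's formula.
Schulze~\cite[Thm.~0.1]{Sch16} extended the theorem to reduced equidimensional spaces that are free in codimension one, working with regular differential forms.

None of these results is used below, and the case of curves is not assumed.
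Instead, we write down logarithmic forms.
Near a general point of an $(n-2)$-dimensional component $\{x=y=0\}$ of $Z$, the equation of $D$ is a product of multivalued factors $h_i=y-xb_i$ with bounded $b_i$.
For a bounded holomorphic function on $D\setminus Z$ with values $c_i$ on the sheets $\{h_i=0\}$, the form
\begin{equation}\label{form}
\omega=\frac1x\sum_ic_i\frac{dh_i}{h_i}
\end{equation}
has residue $c_i/x$.
Its apparent pole along $x=0$ cancels as soon as $\sum c_i$ and $\sum c_ib_i$ tend to zero with $x$ (see Proposition~\ref{key}).
Under (C), the choice $c_i=x^{1/m}$ excludes a cycle of $m>1$ sheets.
Choosing the $c_i$ independent of $x$ then excludes linear relations among the $dh_i$ along $Z$.
So the branches are smooth and cross normally.

\begin{rmk}
The ingredients have well-known sources.
Lemma~\ref{sheets} is the classical Puiseux expansion with parameters.
The sum over sheets in \eqref{form} is Lagrange interpolation, as in the usual proof that $\p h/\p y$ is a universal denominator on $\{h=0\}$.
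Such traces underlie Barlet's regular forms~\cite{Bar78}, which Aleksandrov~\cite{Ale88} identified with logarithmic residues.
The closest models for \eqref{form} are the forms for two tangent branches and for three concurrent lines on which \cite[(2.9)]{Sai80} relies (see \cite[Ex.~3.3]{GS14}).
For plane curves, the existence of the residue $x^{1/m}/x$ also follows from Pol's computation of the conductor of the module of residues \cite{Pol18}.
The point of the present proof is that one cancellation covers all these cases in every dimension.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic forms and branched coverings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we recall how residues are computed and choose coordinates along the singular locus.
The letter $h$ always stands for a reduced local equation of $D$.
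We treat $Z=\{h=0,\ dh=0\}$ as a reduced analytic set.
It has dimension at most $n-2$, and $D\setminus Z$ is dense in $D$.
The following notions are from \cite[\S\S1--2]{Sai80}.

\begin{dfn}[Saito]
A meromorphic $1$-form $\omega$ is \emph{logarithmic} along $D$ if $h\omega$ and $h\,d\omega$ are holomorphic or, equivalently, if $h\omega$ and $dh\wedge\omega$ are holomorphic.
Locally it can then be written as
\begin{equation}\label{pres}
g\omega=\xi\frac{dh}{h}+\eta,
\end{equation}
where the functions $g,\xi$ and the $1$-form $\eta$ are holomorphic, and $g$ vanishes identically on no component of $D$.
The \emph{residue} of $\omega$ is $(\xi/g)|_D$.
\end{dfn}

\begin{rmk}
The sheaf of logarithmic $1$-forms is coherent, so finitely many generators of one stalk generate all nearby stalks.
Hence, if (C) holds at a single point, it holds on a neighborhood, and Theorem~\ref{main} includes the corresponding statement for germs of divisors.
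\end{rmk}

\begin{lem}\label{res}
Let $\alpha$ be a holomorphic $1$-form on the domain $U$ of $h$, and let $\rho$ be a holomorphic function on $U\cap(D\setminus Z)$.
Suppose that $\alpha(q)=\rho(q)\,dh(q)$ in $T_q^*S$ for all $q\in U\cap(D\setminus Z)$.
Then $\omega=\alpha/h$ is logarithmic with residue $\rho$.
\end{lem}

\begin{proof}
The coefficients of $dh\wedge\alpha$ vanish on $D\setminus Z$, hence on $D$, and so they are divisible by $h$.
Thus $\omega$ is logarithmic.
Multiplying \eqref{pres} by $h$ gives $g\alpha=\xi\,dh+h\eta$, and therefore $g\rho=\xi$ on $D\setminus Z$.
\end{proof}

We write coordinates as $(x,y,z)$, where $z=(z_1,\dots,z_{n-2})$ is absent if $n=2$.

\begin{lem}\label{sheets}
Let $Y$ be an irreducible component of $Z$ of dimension $n-2$.
There is a coordinate polydisc $U=\{(x,z)\in V,\ |y|<\varepsilon\}$, centered at a point of $Y$, in which $Y=Z=\{x=y=0\}$ and the following hold.
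\begin{enumerate}
\item The equation $h$ can be chosen to be a monic polynomial in $y$ of degree $k\ge2$, and $D^*:=U\cap(D\setminus Z)$ is an unramified $k$-sheeted covering of $V^*:=V\setminus\{x=0\}$.
\item Each connected component of $D^*$, with $m$ sheets say, is parametrized biholomorphically by the pairs $(t,z)$ with $(t^m,z)\in V^*$, through
\[
x=t^m,\qquad y=x\,b(t,z).
\]
The function $b$ is bounded and extends holomorphically across $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Start at a point of $Y$ where $Z$ is smooth, with coordinates in which $Y=Z=\{x=y=0\}$.
Expand $h$ in powers of $x,y$ with coefficients holomorphic in $z$, and let $k$ be the lowest total degree that occurs.
Then $k\ge2$, since $h$ and $dh$ vanish on $Z$.
After a small translation in $z$, the part of degree $k$ is non-zero at $z=0$.
After a linear change of $(x,y)$, so is the coefficient of $y^k$.
By Weierstrass preparation, we may multiply $h$ by a unit to make it a monic polynomial of degree $k$ in $y$.
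It still lies in the ideal $\langle x,y\rangle^k$, so
\[
h=y^k+xg_1(x,z)y^{k-1}+\dots+x^kg_k(x,z)
\]
with holomorphic $g_j$.
As $h$ is reduced, its discriminant is non-zero, and we write it as $x^ru(x,z)$ with $u(0,z)\not\equiv0$.
After another small translation in $z$, there is a polydisc $V$ about the origin on which $u$ has no zeros and the $g_j$ are bounded.

Over $x=0$, the only root of $h$ is $y=0$.
Over each point of $V^*$, there are $k$ simple roots $y$.
The quotients $b=y/x$ are bounded, because $b^k+g_1b^{k-1}+\dots+g_k=0$.
Given a small $\varepsilon$, we can therefore shrink $V$ so that all roots satisfy $|y|<\varepsilon$.
This proves (1).

Since $V^*$ is the product of a punctured disc and a polydisc, each of its connected $m$-sheeted coverings is isomorphic to $(t,z)\mapsto(t^m,z)$.
On such a covering, $b$ is a bounded holomorphic function of $(t,z)$ for $t\ne0$.
Riemann's extension theorem now gives (2).
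\end{proof}

Locally over $V^*$, we number the sheets and write $b_i(x,z)$ for the value of $b=y/x$ on the $i$th one.
Then
\[
h=h_1\cdots h_k,\qquad h_i:=y-xb_i.
\]
We denote by $o(1)$ a term all of whose determinations tend to zero as $x\to0$, for each fixed $(y,z)$.
For a $1$-form, this refers to the coefficients of $dx,dy,dz_1,\dots,dz_{n-2}$.
By Lemma~\ref{sheets}(2) and the chain rule,
\[
x\,db=\frac tm\,\frac{\p b}{\p t}\,dx+x\sum_j\frac{\p b}{\p z_j}\,dz_j=o(1),
\]
and consequently
\begin{equation}\label{asym}
h_i=y+o(1),\qquad dh_i=dy-b_i\,dx+o(1).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic residues and interpolation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we construct logarithmic forms with prescribed residue on the polydisc $U$ of Lemma~\ref{sheets}.
Two examples, which the proof does not need, show the cancellation at work.

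\begin{exa}\
\begin{enumerate}
\item The cusp $h=y^2-x^3$ has factors $h_1=y-t^3$ and $h_2=y+t^3$, where $x=t^2$.
The form
\[
\frac1x\left(t\,\frac{dh_1}{h_1}-t\,\frac{dh_2}{h_2}\right)=\frac{2x\,dy-3y\,dx}{y^2-x^3}
\]
is logarithmic with residue $x/y=1/t$.

\item The divisor defined by $h=y(y-x)(y+x)(y-(2+z)x)$ is not a product along the $z$-axis, since the cross ratio of the four slopes varies.
The form
\[
\frac1x\left(-2\,\frac{dy}{y}+\frac{d(y-x)}{y-x}+\frac{d(y+x)}{y+x}\right)=\frac{2(x\,dy-y\,dx)}{y(y^2-x^2)}
\]
is logarithmic with residue $-2/x$ on the branch $y=0$.
\end{enumerate}
\end{exa}

\begin{prp}\label{key}
Let $c$ be a bounded holomorphic function on $D^*$, with value $c_i(x,z)$ on the $i$th sheet.
If
\begin{equation}\label{cond}
\sum_{i=1}^kc_i=o(1)\qquad\text{and}\qquad\sum_{i=1}^kc_ib_i=o(1),
\end{equation}
then \eqref{form} is a logarithmic $1$-form on $U$ with residue $c/x$.
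\end{prp}

\begin{proof}
The form \eqref{form} equals $\beta/(xh)$, where
\[
\beta:=\sum_{i=1}^kc_i\Bigl(\prod_{j\ne i}h_j\Bigr)dh_i.
\]
This sum does not depend on the numbering of the sheets, so it is a single-valued holomorphic form on $U\setminus\{x=0\}$.
Since the $b_i$ and $c_i$ are bounded, \eqref{asym} and \eqref{cond} give
\[
\beta=y^{k-1}\Bigl(\sum_ic_i\Bigr)dy-y^{k-1}\Bigl(\sum_ic_ib_i\Bigr)dx+o(1)=o(1).
\]
By Riemann's theorem for each fixed $(y,z)$, the Laurent expansion of $\beta$ in $x$ contains only positive powers.
Hence $\alpha:=\beta/x$ is holomorphic on $U$.

At a point of the $i$th sheet we have $h_i=0$.
There $dh=(\prod_{j\ne i}h_j)\,dh_i$, and only the $i$th summand of $\beta$ survives.
Thus $\alpha=(c/x)\,dh$ at every point of $D^*$, and Lemma~\ref{res} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded residues and normal crossings}
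%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we deduce Theorem~\ref{main} by applying Proposition~\ref{key} twice.
Call $p\in Z$ a \emph{double crossing} if $h$ is the product of two members of a coordinate system centered at $p$.
We first record the standard fact that (B) can be tested at one point of each component of $Z$.

\begin{lem}\label{generic}
If every $(n-2)$-dimensional irreducible component of $Z$ contains a double crossing, then $D$ has property \textup{(B)}.
\end{lem}

\begin{proof}
At a point of $Z$, the rank of the Hessian of $h$ depends neither on the equation nor on the coordinates, and it equals $2$ at a double crossing.
So the points of $Z$ where this rank is at most $1$ form an analytic set containing no $(n-2)$-dimensional component of $Z$.
Let $A$ be the union of this set, the singular locus of $Z$, and the components of $Z$ of dimension less than $n-2$.
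Then $A$ is analytic of dimension at most $n-3$.

Near $p\in Z\setminus A$, choose coordinates with $Z=\{x=y=0\}$.
Then $h=Py^2+2Qxy+Rx^2$ with holomorphic $P,Q,R$, and $\Delta:=Q^2-PR$ is a unit by the rank condition.
After a linear change of $(x,y)$, $P$ is a unit too.
The two factors in
\[
Ph=\bigl(Py+(Q+\sqrt\Delta)x\bigr)\bigl(Py+(Q-\sqrt\Delta)x\bigr)
\]
have independent differentials at $p$, so $p$ is a double crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (C), and let $Y$ be an $(n-2)$-dimensional irreducible component of $Z$.
By Lemma~\ref{generic}, it suffices to find a double crossing on $Y$.
We work in the polydisc of Lemma~\ref{sheets}.

\emph{The branches are smooth.}
Take a connected component of $D^*$ with $m$ sheets.
Put $c=t$ on this component and $c=0$ on the others.
Then $|c_i|\le|x|^{1/m}$ for all $i$, so \eqref{cond} holds.
By Proposition~\ref{key} and (C), the function $t/x=t^{1-m}$ is bounded near the origin, whence $m=1$.
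By Lemma~\ref{sheets}(2), all $b_i$ are therefore single-valued and holomorphic on $V$, and $h=h_1\cdots h_k$ holds on all of $U$.

\emph{The branches cross normally.}
Consider the vectors $v_i:=(1,b_i(0,z))\in\CC\{z\}^2$, and let $\sum_ic_i(z)v_i=0$ be a relation with $c_i\in\CC\{z\}$.
Shrink $V$ so that the $c_i$ are defined and bounded, and put $c=c_i(z)$ on the $i$th sheet.
The two components of the relation give \eqref{cond}.
By Proposition~\ref{key} and (C), each $c_i(z)/x$ is bounded near the origin, whence $c_i=0$.
So $v_1,\dots,v_k$ are linearly independent over $\CC\{z\}$, and hence over its field of fractions.
As $k\ge2$, this forces $k=2$ and $b_1(0,z)\not\equiv b_2(0,z)$.

Choose $z$ with $b_1(0,z)\ne b_2(0,z)$.
At the point $(0,0,z)\in Y$, the factors of $h=h_1h_2$ have the independent differentials $dh_i=dy-b_i(0,z)\,dx$.
This point is a double crossing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
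\end{document}
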